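# Quasi-continuity in P-minimal fields by slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cubides Kovacsics, Darnière and Leenknegt proved that a definable function in a P-minimal field is continuous on a dense, relatively open subset of its domain, with complement of smaller dimension. We give a short proof that starts from the definition of P-minimality. It uses no cell decomposition, no exchange property, no model-theoretic rank and no earlier continuity theorem. We then deduce their small boundaries and topological cell decomposition theorems.

## 1. Introduction

Let $K$ be an expansion of a $p$-adically closed field, that is, of a field elementarily equivalent to a finite extension of $\mathbb Q_p$. We assume that $K$ is *P-minimal*: in every structure elementarily equivalent to $K$, the definable sets in one variable are semialgebraic. "Definable" allows parameters.

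We write the valuation multiplicatively and give $|K|=|K^*|\cup\{0\}$ the order topology. For $I\subseteq\{1,\dots,m\}$, let $\pi_I$ be the projection of $K^m$ onto the coordinates in $I$. The *dimension* of $X\subseteq K^m$ is the largest size of a set $I$ such that $\pi_I(X)$ has nonempty interior, with $\dim\emptyset=-\infty$.

Throughout, $Y$ is a space of the form $K^n\times|K|^l$. For $f:X\to Y$, let $D(f)\subseteq X$ be the set of points at which $f$ is discontinuous. Closures are taken in $K^m$.

**Theorem A (quasi-continuity).** *Let $X\subseteq K^m$ be nonempty and let $f:X\to Y$ be definable. Then*
$$\dim\overline{D(f)}<\dim X. \tag{1}$$
*The definable set $U=X\setminus\overline{D(f)}$, on which $f$ is continuous, is open and dense in $X$, and $\dim(X\setminus U)<\dim U$.*

A *t-cell* is a definable set that some $\pi_I$ maps homeomorphically onto a nonempty open set. A finite partition of $X$ into t-cells is *good* if each cell is either open in $X$ or has empty interior in $X$.

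**Theorem B (topological cell decomposition).** *For every definable $f:X\to Y$ with $X\subseteq K^m$, there is a good partition of $X$ into t-cells such that the restriction of $f$ to each cell is continuous.*

### Previous proofs

Haskell and Macpherson [HM] developed the dimension theory of P-minimal fields. They proved the formula for the dimension of a union, the exchange property, and the equality of dimension with model-theoretic rank. They also proved continuity outside a set of dimension less than the *ambient* dimension $m$, and asked about quasi-continuity in their Problem 7.5.

Quasi-continuity and topological cell decomposition are due to Cubides Kovacsics, Darnière and Leenknegt [CDL]. They obtain cell decomposition from the above results of [HM], additivity of rank and definable finite choice. A theorem of Mathews [Mat, Theorem 8.8] then gives the frontier inequality $\dim(\overline A\setminus A)<\dim A$. Finally, an analysis of pure-dimensional components gives quasi-continuity.

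Other proofs work in more general settings.

- Simon and Walsberg [SW] prove continuity outside a set of smaller dimension, and the frontier inequality, for a class of dp-minimal structures containing the P-minimal fields. They use dp-rank and a decomposition into graphs of continuous correspondences.
- Dolich and Goodrick [DG] and Johnson [J] treat visceral theories. Johnson proves continuity on a dense relatively open set in all such theories, and the frontier inequality assuming exchange. He first develops a dimension theory for types and a cell decomposition.
- Castle and Hasson [CH] obtain generic continuity from their independent neighborhood property, building on Johnson's dimension theory.
- Andújar Guerrero [A] proves continuity on a dense relatively open set for functions definable in the open core of an NTP$_2$, definably $\sigma$-compact uniform structure. That theorem does not include a dimension bound.

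### What is new

The contribution is the proof, which has three steps.

1. A definable family of finite subsets of $K$ indexed by balls has finite union. This follows by considering a counterexample of least radius.
2. Consequently, dimension, closure and discontinuity can all be tested on coordinate hyperplanes, with finitely many exceptional hyperplanes.
3. Inequality (1) follows by induction on $\dim X$. Density is the same inequality applied inside a ball.

No theorem from the papers above is used. The only inputs are classical facts about $p$-adically closed fields and one application of compactness. Cell decomposition and exchange, which were prerequisites in [CDL], become consequences.

Several ingredients have precedents. The use of slices to bound the dimension of a frontier follows the o-minimal argument in [vdD, Chapter 4, §1]; see [Sp] for o-minimal fiberwise continuity. The statement in step 1 could be deduced from the known dimension theory, and a related statement for functions from the value group to $K$ is in [CCL, §3]. The point here is that it can be proved first, directly, and can then replace that theory. The directed-union argument in its proof is standard (see [SW]). Section 5 uses an argument of Denef [D] and the directional interiors of [J, §2.2].

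## 2. Preliminaries

A *ball* of $K^m$ is a set $B(a,r)=\{x:\max_i|x_i-a_i|\le r\}$ with radius $r\in|K^*|$. Balls are open. The one-point space $K^0$ counts as its own only ball. We use four standard facts.

**(P1)** *If $S\subseteq K$ is definable, then $S\setminus\operatorname{Int}S$ is finite. In particular, $S$ is infinite if and only if it contains a ball.*

By P-minimality and quantifier elimination [Mac, PR], $S$ is a Boolean combination of conditions $g(x)=0$ and $g(x)\in(K^*)^k$, where the $g$ are nonzero polynomials and $(K^*)^k$ is the group of $k$-th powers. This group is open, so each condition is locally constant away from the zeros of $g$.

**(P2)** *In a definable family of subsets of $K$, finiteness is a definable condition on the parameter, and the finite members have bounded size.*

The first assertion follows from (P1). If the second failed, compactness would give an infinite member containing no ball in an elementary extension. This contradicts (P1) in that extension.

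**(P3)** *A nonempty definable subset of $|K^*|$ with a lower bound in $|K^*|$ has a least element.*

Its preimage in $K$ is defined by a ring formula. For each ring formula the assertion is first-order, and it holds in finite extensions of $\mathbb Q_p$, whose value group is $\mathbb Z$.

**(P4)** *A ball has finitely many maximal proper subballs, and every proper subball lies in one of them.*

This holds because the value group is discrete and the residue field is finite.

By (P1), a definable set has dimension at most $0$ exactly when it is finite.

Let $\nu:K^{n+l}\to Y$ apply $|\cdot|$ to the last $l$ coordinates. Definability in $Y$ means definability after pulling back by $\nu$. The sets $\nu(C)$, for balls $C\subseteq K^{n+l}$, form a basis of open sets of $Y$. In particular, $D(f)$ is definable whenever $f$ is.

## 3. Proof of Theorem A

A family $(F_B)$ of subsets of $K$, indexed by the balls of $K^m$, is *definable* if the relation $t\in F_{B(a,|c|)}$ is definable in $(t,a,c)$. Note that $F_B$ depends only on the ball $B$, not on a choice of center.

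**Lemma 1.** *If $(F_B)$ is a definable family of finite subsets of $K$ indexed by the balls of $K^m$, then $\bigcup_B F_B$ is finite.*

*Proof.* We may assume $m\ge1$. For a ball $A$ and $r\in|K^*|$, put
$$G(A,r)=\bigcup\{F_B: B\subseteq A\text{ is a ball of radius}\ge r\}.$$

We first show that these sets are finite. Otherwise, fix $r$ such that $G(A,r)$ is infinite for some $A$. The radii of such balls $A$ are at least $r$, and they form a definable set by (P2). By (P3), choose such an $A$ of least radius. If $A_1,\dots,A_s$ are its maximal proper subballs, then (P4) gives
$$G(A,r)=F_A\cup G(A_1,r)\cup\dots\cup G(A_s,r).$$
The right side is finite, a contradiction.

By (P2), we can now choose $G(A,r)$ of greatest cardinality. Given any ball $B$, choose a ball $A'\supseteq A\cup B$ and some $r'\le r$ that is at most the radius of $B$. Then $G(A',r')\supseteq G(A,r)\cup F_B$, so maximality forces $F_B\subseteq G(A,r)$. ∎

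A *hyperplane* will always mean a set $H_{i,t}=\{x\in K^m:x_i=t\}$. "Almost all" means all but finitely many.

**Lemma 2.** *Let $X\subseteq K^m$ be definable and let $d\ge0$. Then $\dim X\le d$ if and only if $\dim(X\cap H)<d$ for almost all hyperplanes $H$.*

*Proof.* Suppose $\dim X>d$. Then a projection of $X$ onto $d+1$ coordinates contains a product of balls $B_0\times B\subseteq K\times K^d$. If $i$ is the first of these coordinates, then $\dim(X\cap H_{i,t})\ge d$ for each of the infinitely many $t\in B_0$.

Conversely, suppose $\dim(X\cap H)\ge d$ for infinitely many $H$. By the pigeonhole principle, there are an index $i$ and a set $I$ of size $d$ such that $\pi_I(X\cap H_{i,t})$ contains a ball for infinitely many $t$. Necessarily $i\notin I$. For each ball $B\subseteq K^d$, put
$$S_B=\{t\in K:B\subseteq\pi_I(X\cap H_{i,t})\}.$$
The union of these sets is infinite, so some $S_B$ is infinite by Lemma 1. By (P1), it contains a ball $B_0$. Up to the order of the coordinates, $\pi_{\{i\}\cup I}(X)$ then contains $B_0\times B$. Hence $\dim X>d$. ∎

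By Lemma 2 and induction on $d$, a union of two definable sets of dimension at most $d$ has dimension at most $d$. Thus, for definable $X,X'\subseteq K^m$,
$$\dim(X\cup X')=\max(\dim X,\dim X'). \tag{2}$$

**Lemma 3.** *Let $X,Z\subseteq K^m$ and $f:X\to Y$ be definable. For almost all hyperplanes $H$,*

(a) $D(f)\cap H=D(f|_{X\cap H})$;

(b) $\overline Z\cap H=\overline{Z\cap H}$.

*Proof.* (a) The inclusion $\supseteq$ always holds. For the converse, fix $i$. For balls $B\subseteq K^m$ and $C\subseteq K^{n+l}$, put
$$S_{B,C}=\{t\in K: f(X\cap B\cap H_{i,t})\subseteq\nu(C)\}.$$
By (P1) and two applications of Lemma 1, the set
$$E=\bigcup_C\bigcup_B\,(S_{B,C}\setminus\operatorname{Int}S_{B,C})$$
is finite.

Let $t\notin E$, and suppose that $f|_{X\cap H_{i,t}}$ is continuous at $a$. Given a basic neighborhood $\nu(C)$ of $f(a)$, there is a ball $B\ni a$ with $t\in S_{B,C}$. Since $t\notin E$, the point $t=a_i$ is interior to $S_{B,C}$. Therefore
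$$\{x\in X\cap B:x_i\in S_{B,C}\}$$
is a neighborhood of $a$ in $X$. By the definition of $S_{B,C}$, the function $f$ maps this neighborhood into $\nu(C)$. So $f$ is continuous at $a$.

(b) Apply (a) to the characteristic function $\chi:K^m\to K$ of $Z$, noting that $\overline Z=Z\cup D(\chi)$ and $\overline{Z\cap H}=(Z\cap H)\cup D(\chi|_H)$. ∎

**Proof of Theorem A.** We prove (1) by induction on $d=\dim X$. If $d=0$, then $X$ is finite and $D(f)$ is empty.

Let $d\ge1$. For almost all $H$, Lemma 2 gives $\dim(X\cap H)\le d-1$, and Lemma 3 gives
$$\overline{D(f)}\cap H=\overline{D(f)\cap H}=\overline{D(f|_{X\cap H})}.$$
The last set has dimension less than $d-1$. This is trivial if $X\cap H$ is empty, and follows from the induction hypothesis otherwise. By Lemma 2, $\dim\overline{D(f)}\le d-1$. This proves (1).

The set $U$ is clearly open in $X$. If a ball $B$ met $X$ but not $U$, then, since $B$ is open,
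$$\emptyset\ne X\cap B\subseteq\overline{D(f)}\cap B\subseteq\overline{D(f|_{X\cap B})}.$$
This contradicts (1) for $f|_{X\cap B}$. Hence $U$ is dense in $X$.

Finally, $\dim(X\setminus U)<\dim X$ by (1), and so $\dim U=\dim X$ by (2). ∎

## 4. Immediate consequences

The next two statements are the remaining results announced in the introduction of [CDL].

**Corollary 4 (small boundaries).** *If $A\subseteq K^m$ is definable and nonempty, then $\dim(\overline A\setminus A)<\dim A$.*

*Proof.* Apply Theorem A to the characteristic function of $A$ on $X=\overline A$. It is discontinuous at every point of $\overline A\setminus A$, so $U\subseteq A$. Hence
$$\dim(\overline A\setminus A)\le\dim(X\setminus U)<\dim U\le\dim A.\qquad∎$$

**Corollary 5.** *Let $A_1,\dots,A_r\subseteq A\subseteq K^m$ be definable. If $\bigcup_j A_j$ has nonempty interior in $A$, then so does some $A_j$.*

*Proof.* Let $f:A\to K^r$ be the tuple of characteristic functions of the $A_j$. By the density in Theorem A, $f$ is continuous at some point $a$ of some $A_j$. That $A_j$ contains a neighborhood of $a$ in $A$. ∎

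**Remark.** Theorems A and B also hold for the discrete topology on $|K|$. For each $|K|$-valued coordinate $f_j$, append to $f$ the characteristic function of $\{f_j=0\}$. Continuity of the enlarged function makes $f_j$ locally constant.

**Remark.** The exchange property follows from Lemma 2. Suppose $a\in\operatorname{acl}(Pb)\setminus\operatorname{acl}(P)$ for a parameter set $P$. Choose a $P$-definable $X\subseteq K^2$ containing $(b,a)$, with finite fibers over the first coordinate. Then $\dim X\le1$, so only finitely many $t$ have $X\cap H_{2,t}$ infinite. These $t$ form a $P$-definable set, which therefore omits $a$. Thus $b\in\operatorname{acl}(Pa)$.

## 5. Proof of Theorem B

We need definable choice from finite sets. This is essentially [D, Lemma 7.1], and we include the argument.

**Lemma 6.** *For a definable family $(F_y)$ of nonempty finite subsets of $K$, there is a definable function $s$ with $s(y)\in F_y$ for all $y$.*

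*Proof.* By (P2), we may partition the parameters and assume that all members have the same size $k$. By induction on $k$, it suffices for $k\ge2$ to define uniformly a nonempty proper subset of each member $F$. Translating by the mean, we may assume that the elements of $F$ sum to $0$.

Let $\mathcal O$ be the valuation ring, $\mathfrak m$ its maximal ideal, and $M$ the order of the finite group $(\mathcal O/k\mathfrak m)^\times$. Fix an ordering of the finitely many cosets of the group of $M$-th powers in $K^*$. Among the elements of $F$ of greatest absolute value, select those in the first coset that occurs.

Suppose this selects all of $F$, and fix $a\in F$. For each $b\in F$, the ratio $b/a$ is the $M$-th power of a unit, so $b/a\equiv1\pmod{k\mathfrak m}$. Summing over $b$ gives $0\equiv k\pmod{k\mathfrak m}$, which is false. ∎

**Lemma 7.** *Let $m\ge1$, and let $Z\subseteq K^m$ be definable with $\dim Z<m$. Then $Z$ has a finite definable partition such that on each piece some coordinate projection $K^m\to K^{m-1}$ is injective.*

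*Proof.* Call a line parallel to the $k$-th axis a *$k$-line*. For any definable $W\subseteq K^m$, put $W_0=W$. For $1\le k\le m$, let $W_k$ be the set of points of $W_{k-1}$ that are interior to $W_{k-1}$ along their $k$-line.

We claim that $W_k\ne\emptyset$ implies $\dim W\ge k$. This is clear for $k=0$. If $k\ge1$ and $W_k\ne\emptyset$, then
$$(W\cap H_{k,t})_{k-1}=W_{k-1}\cap H_{k,t}$$
is nonempty for infinitely many $t$. The equality holds because, for $j<k$, a $j$-line meeting $H_{k,t}$ lies in it. By induction, $\dim(W\cap H_{k,t})\ge k-1$ for these $t$. Lemma 2 now gives the claim.

Thus $Z_m=\emptyset$, and $Z$ is the disjoint union of the sets $Z_{k-1}\setminus Z_k$. By (P1) and (P2), the $k$-th of these meets the $k$-lines in finite sets of bounded size. Repeated use of Lemma 6 splits it into finitely many definable sets, each meeting every $k$-line at most once. ∎

**Proof of Theorem B.** We first ignore goodness and argue by induction on $m$, for all targets $Y$ at once. The cases $m=0$ and $X=\emptyset$ are trivial.

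Take $U$ from Theorem A, and let $V$ be its interior in $K^m$. If $V$ is nonempty, it is a t-cell on which $f$ is continuous. Both $X\setminus U$ and $U\setminus V$ have dimension less than $m$, so $X\setminus V$ does too, by (2).

By Lemma 7, it remains to treat a definable $Z\subseteq X$ on which a coordinate projection $\pi:K^m\to K^{m-1}$ is injective. Let $s:\pi(Z)\to Z$ be the inverse, and apply the induction hypothesis to
$$(s,f\circ s):\pi(Z)\to K^m\times Y.$$
For each resulting t-cell $T$, the projection $\pi$ maps $s(T)$ homeomorphically onto $T$. Hence $s(T)$ is a t-cell, and $f=(f\circ s)\circ\pi$ is continuous on it. These cells partition $Z$, which completes the induction.

To make the partition good, let $T^\circ$ be the interior in $X$ of a cell $T$. If $T^\circ$ is nonempty, it is a t-cell, being a definable relatively open subset of one. The set $T\setminus T^\circ$ has empty interior in $X$, and we have just shown that it can be partitioned into t-cells. Replace each $T$ by these cells, together with $T^\circ$ when it is nonempty. ∎

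## References

[A] P. Andújar Guerrero, *NTP$_2$ topological structures*, arXiv:2604.24522 (2026).

[CH] B. Castle and A. Hasson, with an appendix by W. Johnson, *Topologically 1-based t-minimal structures*, arXiv:2508.18558 (2025).

[CCL] S. Chambille, P. Cubides Kovacsics and E. Leenknegt, *Exponential-constructible functions in P-minimal structures*, arXiv:1802.08508 (2018).

[CDL] P. Cubides Kovacsics, L. Darnière and E. Leenknegt, *Topological cell decomposition and dimension theory in P-minimal fields*, J. Symbolic Logic 82 (2017); arXiv:1508.07536.

[D] J. Denef, *The rationality of the Poincaré series associated to the p-adic points on a variety*, Invent. Math. 77 (1984).

[DG] A. Dolich and J. Goodrick, *Tame topology over definable uniform structures*, Notre Dame J. Formal Logic 63 (2022); arXiv:1505.06455.

[vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

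[HM] D. Haskell and D. Macpherson, *A version of o-minimality for the p-adics*, J. Symbolic Logic 62 (1997).

[J] W. Johnson, *Visceral theories without assumptions*, arXiv:2404.11453 (2024).

[Mac] A. Macintyre, *On definable subsets of p-adic fields*, J. Symbolic Logic 41 (1976).

[Mat] L. Mathews, *Cell decomposition and dimension functions in first-order topological structures*, Proc. London Math. Soc. (3) 70 (1995).

[PR] A. Prestel and P. Roquette, *Formally p-adic Fields*, Lecture Notes in Mathematics 1050, Springer, 1984.

[SW] P. Simon and E. Walsberg, *Tame topology over dp-minimal structures*, Notre Dame J. Formal Logic 60 (2019); arXiv:1509.08484.

[Sp] P. Speissegger, *Fiberwise properties of definable sets and functions in o-minimal structures*, Manuscripta Math. 86 (1995), 283–291.
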